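\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{define}{Definition}
\newtheorem{assume}{Assumption}
\newtheorem{lemm}{Lemma}
\newtheorem{propos}{Proposition}
\newtheorem{result}{Result}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Evolutionary Stability of Status Preferences\\ in Anti-Coordination Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when preferences over consumption rank survive selection if individuals gamble over consumption and use the outcomes to assign roles in an anti-coordination game. Staab (2023) proposed a status type as neutrally stable. We show that it is stable if and only if the fitness gain from leading does not fall with consumption over the equilibrium range. An arbitrarily small taste for conformity removes this condition and strengthens the conclusion. For every admissible fitness function, the resulting type has the same equilibrium and is evolutionarily stable: any rare mutant that does not copy it earns strictly less. The invasion barrier is uniform over mutants. Where the unperturbed type fails, the barrier is exactly of the order of the taste for conformity.
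\end{abstract}

\section{Introduction}

A concern for relative consumption can make people gamble even though their utility is concave in consumption \citep{robson92,becker05,robray12}. \citet{staab} offers an evolutionary account of this concern. Identical individuals meet in pairs, and a meeting is productive only if one leads and the other follows. Fair gambles create differences in consumption, which can then settle who leads. His main result (Proposition 2) is the existence of a neutrally stable type. The type he constructs lets the richer player lead and maximises the expectation of a utility over consumption and rank.\footnote{Statement numbers, and our comments on the argument, refer to the arXiv version of that paper.}

Neutral stability allows mutants who behave differently to do as well as the residents, and Staab notes that stronger notions run into existence problems. The question here is whether status preferences can be strictly stable, against all mutants and for all fitness functions that the model admits.

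There is a second obstacle. The argument in \citet{staab} counts every departure from the hierarchy as a source of conflict with residents. But residents are indifferent among many gambles, so they are willing to leave some consumption levels entirely to the mutants. Those levels then work as a secret handshake in the sense of \citet{robson90}. Mutants can defer to the hierarchy when they meet residents and swap roles when they meet each other. This pays if the poorer player gains more from leading.

We obtain three results. First, both obstacles disappear if the type has an arbitrarily small taste for conformity. The equilibrium does not change, but the type becomes evolutionarily stable under the original assumptions on fitness alone (Proposition~\ref{p:main}). Second, the original type is neutrally stable exactly when the gain from leading is nondecreasing over the equilibrium range of consumption. When this fails, conformity of strength $\chi$ gives an invasion barrier of exact order $\chi$ (Proposition~\ref{p:exact}). Third, some departure from expected utility is unavoidable. No expected-utility type that follows a fixed norm and has an atomless equilibrium is evolutionarily stable, and for some fitness functions none is even neutrally stable (Proposition~\ref{p:eu}).

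The framework is that of \citet{staab}, who builds on \citet{alger13}. \citet{herold20} study the assignment of roles with finitely many labels that do not affect payoffs. In that setting the gain from leading is the same for all labels, so swapping roles is never profitable. The equilibrium distribution used below is known from \citet{robson92} and \citet{robray12}. Conformist preferences are familiar from \citet{bernheim94}. Two further ideas are borrowed. A response that improves on the population average is the `positive correlation' property of evolutionary dynamics \citep{sandholm10}. The quadratic form in the proof of Proposition~\ref{p:exact} is the one that makes the war of attrition a stable game \citep{bishop78,hofbauer09}.

Section~\ref{s:model} sets out the model. Section~\ref{s:results} treats the stage game, the choice of lottery and status preferences in turn, and Section~\ref{s:disc} discusses the results. Proofs are in Appendix~\ref{a:proofs}.

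\section{The Model}\label{s:model}

There is a unit mass of individuals, each endowed with consumption $c_0>0$. Consumption $c\in X=(0,\infty)$ and an amount $s\ge0$ of a social good give fitness $f(c,s)$. We use only the following part of Assumptions 1 and 2 of \citet{staab}.

\begin{assume}
The function $f$ is strictly increasing in both arguments, and twice differentiable and strictly concave in $c$. For each $s$, we have $f\to-\infty$ and $f_c\to\infty$ as $c\to0$, and $f_c\to0$ as $c\to\infty$.
\end{assume}

A \emph{lottery} is identified with the distribution of final consumption. It is a Borel probability measure $L$ on $X$ with bounded support and mean $c_0$. To keep payoffs finite we require $\int f(x,0)\,dL>-\infty$. All such lotteries are available, and $\Lo$ denotes their set. A measure and its distribution function share the same symbol.

\medskip\noindent\textbf{Stage game.} After the lotteries are resolved, two randomly matched players see each other's consumption and choose $h$ (lead) or $d$ (follow). If the actions differ, the leader receives $\overline s$ and the follower $\underline s$, where $\overline s>\underline s>0$. Otherwise both receive $0$. Write
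\begin{gather*}
a(x)=f(x,\overline s),\qquad b(x)=f(x,\underline s),\qquad z(x)=f(x,0),\\
A=a-z,\qquad B=b-z,\qquad \Delta=a-b .
\end{gather*}
We call $\Delta>0$ the \emph{leadership premium}. A player with consumption $x$ who plays $h$ with probability $p$, against an opponent who does so with probability $q$, has expected fitness
\[
\pi(x,p,q)=z(x)+A(x)\,p(1-q)+B(x)\,(1-p)q .
\]

\noindent\textbf{Meta game.} A strategy $\theta=(L,\phi)$ consists of a lottery and a Borel function $\phi:X^2\to[0,1]$. Here $\phi(x,y)$ is the probability of playing $h$ with consumption $x$ against consumption $y$. The fitness of $\theta$ against $\theta'=(L',\phi')$ is
\[
U(\theta,\theta')=\iint \pi\bigl(x,\phi(x,y),\phi'(y,x)\bigr)\,dL(x)\,dL'(y).
\]
We call $\phi$ a \emph{norm} if $\phi(x,y)=1-\phi(y,x)\in\{0,1\}$ whenever $x\ne y$. The \emph{hierarchy} is the norm with $\phi^*(x,y)=\one\{x>y\}$ for $x\ne y$. At a tie it prescribes the mixed equilibrium $\phi^*(x,x)=A(x)/(A(x)+B(x))$.

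\medskip\noindent\textbf{Types.} A resident type follows a norm and chooses its lottery to maximise a utility $W(L\mid G)$, where $G$ is the distribution of consumption in the population. Define
\begin{gather*}
v(x,r)=r\,a(x)+(1-r)\,b(x),\qquad F_G(x)=v\Bigl(x,\tfrac12\bigl(G(x-)+G(x)\bigr)\Bigr),\\
V(L\mid G)=\int F_G\,dL .
\end{gather*}
For $\chi\in[0,1]$, the \emph{status type} $\tau_\chi$ follows $\phi^*$ and maximises
\begin{equation}\label{e:W}
W_\chi(L\mid G)=V(L\mid G)-\chi\int\Bigl(1-\frac{dL}{dG}\Bigr)_+^2\,dG .
\end{equation}
Here $dL/dG$ is the density of the part of $L$ that is absolutely continuous with respect to $G$. The second term is a taste for conformity: the individual dislikes giving a consumption level less weight than it has in the population. It changes utility by at most $\chi$. The bound $\chi\le1$ is a normalisation, since $f$ can be rescaled.

The type $\tau_0$ is the one constructed by \citet{staab}.\footnote{He allows any strict convex combination of $G(x-)$ and $G(x)$ as the rank at a mass point. For $\chi=0$, neither this weight nor the action at ties matters. The proof of Lemma~\ref{l:opt} gives the same optimal lotteries for every weight, and they avoid mass points.} Appendix~\ref{a:add} shows that every $\tau_\chi$ belongs to his formal type space.

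\medskip\noindent\textbf{Equilibrium \& evolutionary stability.} Types are not observable. A lottery $G$ is a \emph{pure equilibrium} of a type if it maximises $W(\cdot\mid G)$. Now let a share $\eps\in(0,1)$ of mutants play $\theta'=(H,\psi)$, while residents play $\theta=(R,\phi)$, with $\phi$ their norm. Put $G=(1-\eps)R+\eps H$. The pair is an \emph{equilibrium} if $R$ maximises $W(\cdot\mid G)$. Residents and mutants then have fitness
\[
\Pi=(1-\eps)U(\theta,\theta)+\eps U(\theta,\theta'),\qquad
\Pi'=(1-\eps)U(\theta',\theta)+\eps U(\theta',\theta').
\]

\begin{define}[Stability]
A type is \textbf{neutrally stable} if there is an $\overline\eps>0$ such that $\Pi\ge\Pi'$ in every equilibrium with $\eps<\overline\eps$. The largest such $\overline\eps$ is the \textbf{invasion barrier}, which is set to $0$ if there is none. The type is \textbf{evolutionarily stable} if, for some $\overline\eps>0$, we moreover have $\Pi>\Pi'$ unless the mutants copy the residents, that is, unless $H=R$ and $\psi=\phi$ holds $H\otimes G$-almost everywhere.
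\end{define}

No restriction is placed on $\theta'$, so mutants may have any preferences. Since one possible mutant is indifferent among all strategies, neutral stability as defined here is equivalent to that in \citet{staab}. The exception for copies cannot be avoided, as a mutant may have the resident's utility multiplied by two. It plays the role of the exception for behavioural alikes in \citet{alger13}.

\section{Results}\label{s:results}

We first compute what mutants gain by breaking the hierarchy, and then describe the residents' choice of lottery. The stability results combine the two.

\subsection{Stability \& the stage game}

Let residents play $(R,\phi^*)$ and mutants $(H,\psi)$. Define
\[
\omega=1-\frac{dR}{dG},\qquad m=\eps\frac{dH}{dG}=\eps+(1-\eps)\omega,\qquad \eta=\frac{\eps}{1-\eps}.
\]
Thus $m(x)\in[0,1]$ is the share of mutants at consumption $x$, and $\omega\,dG=\eps\,d(H-R)$. For $x>y$, let
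\[
P=m(x)\bigl(1-\psi(x,y)\bigr),\qquad Q=m(y)\,\psi(y,x)
\]
be the probabilities that the richer and the poorer player, respectively, break the hierarchy. In formulas for such a pair we write $A_x$ for $A(x)$, and so on.

\begin{lemm}\label{l:stage}
Suppose $\omega\ge0$ at every atom of $G$. Then
\[
\eps(\Pi'-\Pi)\le V(G\mid G)-V(R\mid G)+\iint_{x>y}D\,dG(x)\,dG(y),
\]
with equality if $G$ is atomless, where
\[
D=-A_xP(1-Q)-B_yQ(1-P)+(B_x+A_y)PQ-\omega_xA_xQ-\omega_yB_yP .
\]
\end{lemm}

If mutants have both consumption levels to themselves and swap roles, then $D=\Delta_y-\Delta_x$. If they are a small minority at both levels, the first two terms dominate and a deviation is costly. What matters is therefore the share of mutants at each consumption level, and this can equal one however small $\eps$ is.

\subsection{Stability \& the meta game}

The next lemma relates these shares to the residents' incentives.

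\begin{lemm}\label{l:opt}
Let $R,G\in\Lo$ with $R\ll G$, and let $\omega=1-dR/dG$. Then $R$ maximises $W_\chi(\cdot\mid G)$ if and only if there is an affine function $\ell$ such that $e:=\ell-F_G\ge0$ on $X$ and, $G$-almost everywhere,
\begin{equation}\label{e:foc}
\omega_+=\min\{1,\,e/(2\chi)\}\quad\text{if }\chi>0,\qquad\qquad
\omega=1\text{ on }\{e>0\}\quad\text{if }\chi=0 .
\end{equation}
In that case $e>0$ and $\omega>0$ at every atom of $G$, and
\[
\Gamma:=V(R\mid G)-V(G\mid G)=\int e\,\omega\,dG\ge0 .
\]
\end{lemm}

The quantity $e(x)$ is the loss from placing weight on $x$. With $\chi=0$, residents may abandon a consumption level at which this loss is zero. With $\chi>0$, they abandon it only when the loss reaches $2\chi$. In a pure population, conformity has no effect.

\begin{lemm}\label{l:star}
There is exactly one atomless $G^*\in\Lo$ for which some affine $\ell^*\ge b$ satisfies $v(x,G^*(x))=\ell^*(x)$ for $G^*$-almost all $x$. Its support is an interval $[\alpha,\beta]\subset X$. The line $\ell^*$ is tangent to $b$ at $\alpha$, meets $a$ at $\beta$, and lies weakly above $F_{G^*}$ on $X$. For every $\chi\in[0,1]$, the lottery $G^*$ is the only pure equilibrium of $\tau_\chi$.
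\end{lemm}

For $\chi=0$ this is essentially the distribution of \citet{robray12} that Staab uses. We include a proof because its parametrisation is needed later.

\subsection{Status preferences}

Let $\|H-R\|=\sup_S|H(S)-R(S)|$. Let $\kappa$ be the probability that a mutant, in a random match, meets a player with different consumption and breaks the hierarchy. Our main result is the following.

\begin{propos}\label{p:main}
There is a constant $\gamma>0$, depending only on $f$, $\overline s$, $\underline s$ and $c_0$, such that the following hold for every $\chi\in(0,1]$.
\begin{itemize}
\item[(i)] The type $\tau_\chi$ has the unique pure equilibrium $G^*$. For every $\eps\in(0,1)$ and every strategy, there is an equilibrium in which the mutants play that strategy.
\item[(ii)] In every equilibrium with $\eps\le\gamma\chi$,
\[
\Pi-\Pi'\ \ge\ \gamma\chi\,\bigl(\eps\,\|H-R\|^2+\kappa\bigr).
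\]
\end{itemize}
In particular, $\tau_\chi$ is evolutionarily stable, with invasion barrier at least $\gamma\chi$.
\end{propos}

Part (i), which also holds for $\chi=0$, shows that stability is not due to a lack of equilibria. The next result settles the case $\chi=0$ and shows that the order of the barrier cannot be improved in general.

\begin{propos}\label{p:exact}
The type $\tau_0$ is neutrally stable if and only if $\Delta$ is nondecreasing on $[\alpha,\beta]$. If $\Delta$ is not nondecreasing there, then for some constant $C$ the invasion barrier of $\tau_\chi$ lies in $[\gamma\chi,\,C\chi]$ for all $\chi\in[0,1]$.
\end{propos}

The condition holds if $f_{cs}\ge0$. It fails, at every endowment, for
\[
f(c,s)=\log c+\log(c+s).
\]
This function satisfies all assumptions of \citet{staab}, and its premium $\Delta(c)=\log\frac{c+\overline s}{c+\underline s}$ is strictly decreasing. His type is therefore not neutrally stable in the generality claimed.

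One might hope to manage without conformity by changing the utility function or the norm. Call a type an \emph{expected-utility type} if $W(L\mid G)=\int u_G\,dL$ is finite on $\Lo$, where $u_G$ may depend on $G$ in any way.

\begin{propos}\label{p:eu}
Let $\tau$ be an expected-utility type that follows a norm $\phi$ and has an atomless pure equilibrium $G$.
\begin{itemize}
\item[(i)] The type $\tau$ is not evolutionarily stable.
\item[(ii)] If $\tau$ is neutrally stable, then for $G\otimes G$-almost all $(x,y)$, $\phi(x,y)=1$ implies $\Delta(x)\ge\Delta(y)$.
\item[(iii)] Suppose $\Delta$ is strictly increasing and $\tau$ is neutrally stable. Then $\phi=\phi^*$ almost everywhere. If also $u_G(x)=v\bigl(x,\int\phi(x,y)\,dG(y)\bigr)$, which is fitness under the norm, then $G=G^*$.
\item[(iv)] If $\Delta$ is strictly increasing on $(0,c_0]$ and strictly decreasing on $[c_0,\infty)$, then $\tau$ is not neutrally stable.
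\end{itemize}
\end{propos}

Case (iv) occurs for $c_0=1$ and $f(c,s)=\log c+t(1-e^{-s})\,c/(1+c^2)$ with $t>0$ small. The invader that proves (ii) is simple. It has the resident's own preferences over lotteries and differs only in its norm.

\section{Discussion}\label{s:disc}

\noindent\textbf{Neutral \& evolutionary stability.} When types are unobservable, a pure fitness maximiser does at least as well as any mutant in any equilibrium \citep[cf.][]{ok01,dekel07}. The substance of an existence result thus lies in the behaviour that the type pins down. The type $\tau_\chi$ always follows the hierarchy, has a single pure equilibrium, and strictly outperforms every rare mutant that behaves differently.

Conformity does two things. It stops residents from exactly offsetting a mutant's lottery, so that a different lottery leads to a loss instead of a tie. It also keeps residents present wherever mutants could gather cheaply, which makes a handshake expensive. Neither effect is visible in a pure population.

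\medskip\noindent\textbf{Hierarchical \& egalitarian norms.} \citet{staab} suggests that reversed and egalitarian norms are stable as well. For expected-utility types with atomless equilibria, Proposition~\ref{p:eu} shows that this requires the player with the higher premium to lead. If consumption and the social good are strict complements, only the hierarchy remains. If they are strict substitutes, only the reversed hierarchy can remain. We do not classify norms whose equilibria have mass points, nor norms other than the hierarchy when $\chi>0$.

\appendix
\section{Proofs}\label{a:proofs}

Throughout, $F=F_G$. We also write $\sigma(x,y)=\one\{x>y\}+\frac12\one\{x=y\}$, so that $F(x)=b(x)+\Delta(x)\int\sigma(x,y)\,dG(y)$.

\begin{proof}[\textbf{Proof of Lemma \ref{l:stage}}]
Compare the payoff of a player at $x$ who faces $y$ with the benchmark $b_x+\Delta_x\sigma(x,y)$. The benchmark contributes
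\[
\eps\bigl[V(H\mid G)-V(R\mid G)\bigr]=V(G\mid G)-V(R\mid G)
\]
to $\eps(\Pi'-\Pi)$. A change in payoff shared by both types at $x$ enters with weight $\omega_x\,dG(x)$. A change for mutants alone enters with weight $m_x\,dG(x)$.

Let $x>y$. A resident at $x$ falls short of the benchmark by $A_xQ$. A mutant at $x$ loses a further $(1-\psi(x,y))[A_x-(A_x+B_x)Q]$. A resident at $y$ falls short by $B_yP$. A mutant at $y$ loses a further $\psi(y,x)[B_y-(A_y+B_y)P]$. The weighted sum of these four changes is $D$.

It remains to consider ties, which matter only at an atom $x$. Drop the subscript and put $p=A/(A+B)$ and $k=m(\psi(x,x)-p)$. The opponent plays $h$ with probability $p+k$. A resident earns $w-\Delta k$, where $w=z+AB/(A+B)<b$. A mutant earns $(A+B)(\psi(x,x)-p)k$ less. The contribution of the tie is therefore $G(\{x\})^2$ times
\[
\omega\Bigl(w-\frac{a+b}2-\Delta k\Bigr)-(A+B)k^2
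\le-\frac{\omega\Delta}2+\frac{\omega^2\Delta^2}{4(A+B)}\le0,
\]
since $0\le\omega\le1$ and $\Delta<A+B$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:opt}}]
Extend \eqref{e:W} to nonzero finite positive measures with bounded support that integrate $z$. The extension is concave. Its supremum over measures with mass $M$ and first moment $c$ is a concave function of $(M,c)\in(0,\infty)^2$. It is finite, being at most $Ma(c/M)$. A supergradient $(l_0,l_1)$ at $(1,c_0)$ defines $\ell(x)=l_0+l_1x$. If $R$ is optimal in $\Lo$, it then maximises
\begin{equation}\label{e:lag}
W_\chi(L\mid G)-\int\ell\,dL=-\int e\,dL-\chi\int\Bigl(1-\frac{dL}{dG}\Bigr)_+^2dG
\end{equation}
over all these measures. Conversely, a lottery that maximises \eqref{e:lag} for some affine $\ell$ is optimal in $\Lo$.

Large point masses show that \eqref{e:lag} is bounded above only if $e\ge0$ everywhere. In that case a singular part of $L$ does not help, and the supremum is found by maximising $-e\,t-\chi(1-t)_+^2$ over $t=dL/dG\ge0$ at each point. Pointwise maximisation is condition \eqref{e:foc}.

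Letting $y\downarrow x$ in $F(y)\le\ell(y)$ gives
\begin{equation}\label{e:upper}
v(x,G(x))\le\ell(x)\qquad\text{for all }x\in X .
\end{equation}
So $e>0$ at atoms of $G$, and hence $\omega>0$ there. Finally, $R$ and $G$ have the same mean, so $\Gamma=\int(F-\ell)\,d(R-G)=\int e\,\omega\,dG$. The integrand is nonnegative by \eqref{e:foc}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:star}}]
For $t>0$, let $\ell_t$ be the tangent to $b$ at $t$. For $u\in(0,1]$, the function $v(\cdot,u)-\ell_t$ is strictly concave, positive at $t$, and tends to $-\infty$ at infinity. It therefore has a unique zero $q_t(u)>t$. Put $q_t(0)=t$. Then $q_t(u)$ is jointly continuous and strictly increasing in $u$. It is also strictly increasing in $t$, because $\ell_t>\ell_{t'}$ on $[t',\infty)$ when $t<t'$.

Let $G_t$ have quantile function $q_t$. Then $v(x,G_t(x))\le\ell_t(x)$ on $X$, with equality on $[t,q_t(1)]$. The mean of $G_t$ is continuous, strictly increasing in $t$, and at least $t$. It tends to $0$ with $t$: for fixed $x$ we have $\ell_t(x)\ge b(x/2)+b'(t)x/2\to\infty$, so eventually $q_t(1)<x$. Hence exactly one value $t=\alpha$ gives mean $c_0$. Set $G^*=G_\alpha$, $\ell^*=\ell_\alpha$ and $\beta=q_\alpha(1)$.

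Now let $G\in\Lo$ be atomless, with $v(x,G(x))=\ell(x)$ almost everywhere for some affine $\ell\ge b$. By continuity, equality holds on the support. The lower end $t$ of the support is positive, since $a\to-\infty$ at $0$. From $G(t)=0$ we get $\ell(t)=b(t)$, so $\ell=\ell_t$. Thus $x=q_t(G(x))$ almost everywhere. As $G(x)$ is uniformly distributed under $G$, we obtain $G=G_t$, and then $t=\alpha$.

By Lemma~\ref{l:opt} with $\omega=0$, a lottery $G$ is a pure equilibrium exactly when some affine $\ell\ge F_G$ equals $F_G$ almost everywhere. Such a $G$ has no atoms, so it is $G^*$. Conversely, $G^*$ has this property.
\end{proof}

The stability proofs need a bound that is uniform over all mutants.

\begin{lemm}\label{l:K}
There are $\eps_0>0$ and compact intervals $\Lambda,K\subset(0,\infty)$ with the following property. For every $\chi\in[0,1]$ and every equilibrium of $\tau_\chi$ with $\eps\le\eps_0$, the line $\ell$ of Lemma~\ref{l:opt} has slope in $\Lambda$ and satisfies $\ell\ge a+2$ outside $K$. In particular, $\omega=m=1$ almost everywhere outside $K$.
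\end{lemm}

\begin{proof}
Let $\rho=\min\{1,\,a(3c_0)-a(2c_0),\,b(3c_0)-b(2c_0)\}$ and $\eps_0=\rho/16$. On $\{e>\rho/2\}$, condition \eqref{e:foc} gives $m\ge\omega\ge\rho/4$, so $G\le H/4$ as measures there. This set therefore has $G$-mass at most $1/4$ and contributes at most $c_0/4$ to the mean. Also $G([2c_0,\infty))\le1/2$. Hence there are points $x_1<2c_0$ and $x_2\ge3c_0/4$ at which $e\le\rho/2$.

Since $F(3c_0)-F(x_1)\ge\rho$, the slope of $\ell$ is at least $\rho/(6c_0)$. Since $\ell\ge b$, the slope is at most
\[
\frac{a(x_2)+1-b(c_0/2)}{x_2-c_0/2},
\]
which is bounded over $x_2\ge3c_0/4$ by concavity of $a$. Together with $\ell(c_0)\ge b(c_0)$, these bounds show that $\ell-a\to\infty$ at both ends of $X$, uniformly over equilibria. This gives $K$. Outside $K$ we have $e\ge2\ge2\chi$, so $\omega=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:main}}]
\textbf{Part (i).} The first claim is in Lemma~\ref{l:star}. For the second, fix $H$ and $\eps$, and allow any $\chi\in[0,1]$. For $t\ge0$ put
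\[
j(t)=\frac{\eps}{\eps+(1-\eps)\min\{1,t/(2\chi)\}}\in[\eps,1],
\]
with $j\equiv\eps$ if $\chi=0$. It suffices to find $G\in\Lo$ and an affine $\ell\ge F_G$ such that
\begin{equation}\label{e:fix}
G=j(e)H+N
\end{equation}
for a measure $N\ge0$ concentrated on $\{e=0\}$. Indeed, $R=(G-\eps H)/(1-\eps)$ is then a lottery that satisfies \eqref{e:foc}.

Let $\mathcal J$ be the set of measures $J$ with $\eps H\le J\le H$, with the uniform distance between distribution functions. It is convex and closed. It is also totally bounded, because $X$ splits into finitely many points and intervals of small $H$-mass. So it is compact. For $J\in\mathcal J$ and a slope $\lambda>0$, define
\begin{gather*}
\ell(x)=\lambda x+\max_{y\in X}\bigl[v(y,J(y))-\lambda y\bigr],\qquad g=\frac{\ell-b}{\Delta}-J,\\
N(x)=\min\Bigl\{1-J(X),\ \inf_{y\ge x}g(y)\Bigr\}.
\end{gather*}
The maximum exists because the bracket is upper semicontinuous and tends to $-\infty$ at both ends of $X$. We have $g\ge0$, with equality at a maximiser. Also $g\ge1-J(X)$ wherever $\ell\ge a$. The function $g$ is right-continuous and jumps only downwards. It follows that $N$ is the continuous distribution function of a measure with mass $1-J(X)$ and compact support in $X$.

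Put $G=J+N$. From $N\le g$ we get $F_G(x)\le v(x,G(x))\le\ell(x)$. For $N$-almost every $x$, we have $N(x')>N(x)$ for all $x'>x$, and $x$ is not an atom of $G$. At such a point $N(x)=\inf_{[x,x']}g$ for all $x'>x$. So $N(x)=g(x)$, which means $e(x)=0$.

Restrict $\lambda$ to an interval $[\underline\lambda,\overline\lambda]\subset(0,\infty)$, and write $\mu(G)$ for the mean of $G$. Consider the map that sends $(J,\lambda)$ to the pair consisting of $j(e)H$ and the point of $[\underline\lambda,\overline\lambda]$ nearest to $\lambda+\mu(G)-c_0$. Since $\ell\ge b$, all the sets $\{\ell\le a\}$ lie in one compact subinterval of $X$. Only this subinterval matters in the maximum and the infimum above. Hence the coefficients of $\ell$, and $N$ in the uniform norm, depend continuously on $(J,\lambda)$. By dominated convergence the map is continuous. By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a normed space has a fixed point.

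At a fixed point, \eqref{e:fix} holds. We also have $\mu(G)=c_0$, provided that $\mu(G)\ge c_0$ when $\lambda=\underline\lambda$ and $\mu(G)\le c_0$ when $\lambda=\overline\lambda$. We choose the endpoints accordingly.

Let $y_H$ be the top of the support of $H$. Take $\underline\lambda$ so small that both $a$ and $b$ increase by more than $\underline\lambda(y_H+1)$ between $y_H$ and $y_H+1$. At $\lambda=\underline\lambda$, every maximiser exceeds $y_H$. Thus $N$ has the same mass as $H-J$ and lies to its right, which gives $\mu(G)\ge c_0$.

Next let $\xi=(1-\eps)c_0$. Take $\overline\lambda>\underline\lambda$ so large that $b(\xi/2)+\overline\lambda(x-\xi/2)\ge a(x)+2$ for all $x\ge\xi$. At a fixed point with $\lambda=\overline\lambda$ we have $\ell\ge a+2$ on $[\xi,\infty)$, so $G=\eps H$ on $(\xi,\infty)$. Hence $\mu(G)\le\xi+\eps c_0=c_0$.

\medskip\noindent\textbf{Part (ii).} We begin with a bound that holds for all $\chi\in[0,1]$. Let $\overline A=\max_KA$ and $\underline B=\min_KB$. Take $\eps\le\eps_0$ so small that $\eta\overline A\le\underline B/2$. Recall that $\omega=m-\eta(1-m)$, that $m_x\ge P$ and $m_y\ge Q$, and that $\omega=1$ outside $K$. Therefore
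\[
\omega_x\ge P-\eta(1-P)\one_K(x),\qquad \omega_y\ge Q-\eta(1-Q)\one_K(y).
\]
Substituting in $D$ gives
\begin{align*}
D\le{}&-P(1-Q)\bigl(A_x-\eta B_y\one_K(y)\bigr)-Q(1-P)\bigl(B_y-\eta A_x\one_K(x)\bigr)\\
&+PQ(\Delta_y-\Delta_x).
\end{align*}
If $x,y\in K$, both large brackets are at least $\underline B/2$. Otherwise the first two terms sum to at most $\eta\overline A$. For any set $S$, the pairs $x>y$ with a member in $S$ have measure at most $G(S)$. Lemmas~\ref{l:stage} and~\ref{l:opt} thus yield
\begin{equation}\label{e:key}
\begin{split}
\eps(\Pi-\Pi')\ge{}&\ \Gamma-\eta\overline A\,G(K^c)-\iint_{x>y}PQ(\Delta_y-\Delta_x)\\
&+\frac{\underline B}{2}\iint_{x>y;\ x,y\in K}\bigl[P(1-Q)+Q(1-P)\bigr].
\end{split}
\end{equation}
Here and below, unmarked double integrals are taken with respect to $G\otimes G$.

Now let $\chi>0$. Put $m_0=\underline B/(8\overline A)\le1/8$ and $Z=\{m>m_0\}$. Up to a null set, $Z$ contains $K^c$. We bound $PQ(\Delta_y-\Delta_x)$ by $PQ\Delta_y$ and distinguish three kinds of pairs.

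\emph{Pairs with $y\notin K$.} These contribute at most
\[
\int_{K^c}\Delta(y)\bigl(1-G(y)\bigr)\,dG(y)\le\int_{K^c}(a-F)\,dG\le\int_{K^c}(e-2)\,dG .
\]
Subtracting this from $\Gamma$ leaves $\int_Ke\,\omega\,dG+2G(K^c)$. By \eqref{e:foc} and $\chi\le1$, that is at least $2\chi\int\omega_+^2\,dG$.

\emph{Pairs with $y\in K$ and a member in $Z$.} Here $PQ\Delta_y\le\overline A\,m_xm_y$. Since $\int m\,dG=\eps$, these pairs contribute at most $\eps\overline A\,G(Z)$.

\emph{Pairs with no member in $Z$.} Here $P,Q\le m_0$. So $PQ\Delta_y\le\underline BP/8$, while $P(1-Q)+Q(1-P)\ge(P+Q)/2$.

Using $\eta\le2\eps$, we conclude from \eqref{e:key} that
\[
\eps(\Pi-\Pi')\ge2\chi\int\omega_+^2\,dG-3\eps\overline A\,G(Z)+\frac{\underline B}{8}\iint_{x>y;\ x,y\notin Z}(P+Q).
\]
If $\eps\le m_0/2$, then $\omega\ge m-\eps\ge m_0/2$ on $Z$, so $\int\omega_+^2\,dG\ge m_0^2G(Z)/4$. If also $3\eps\overline A\le\chi m_0^2/8$, it follows that
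\[
\eps(\Pi-\Pi')\ge\chi\int\omega_+^2\,dG+\frac{\chi m_0^2}{8}G(Z)+\frac{\underline B}{8}\iint_{x>y;\ x,y\notin Z}(P+Q).
\]
Finally, $\int\omega_+^2\,dG\ge(\int\omega_+\,dG)^2=\eps^2\|H-R\|^2$, and
\[
\eps\kappa=\iint_{x>y}(P+Q)\le2G(Z)+\iint_{x>y;\ x,y\notin Z}(P+Q).
\]
This proves (ii) for a small $\gamma$ that does not depend on $\chi$.

If $\Pi=\Pi'$, then $H=R=G$ and $\kappa=0$. So $G$ is a pure equilibrium and equals $G^*$. Ties then have probability zero, and $\psi=\phi^*$ almost everywhere.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:exact}}]
\textbf{Sufficiency.} Let $\chi=0$ and let $\Delta$ be nondecreasing on $[\alpha,\beta]$. Put $e^*=\ell^*-F_{G^*}\ge0$.

\emph{Step 1: decomposing the premium.} Define $\widetilde\Delta=a-\ell^*$ on $(0,\alpha]$, $\widetilde\Delta=\Delta$ on $[\alpha,\beta]$, and $\widetilde\Delta=\Delta(\beta)$ on $[\beta,\infty)$. This function is continuous. It is nondecreasing, because for $x\le\alpha$ we have $a'(x)-b'(\alpha)\ge\Delta'(\alpha)\ge0$.

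Let $\zeta=\Delta-\widetilde\Delta$. Then $\zeta=e^*$ on $(0,\alpha]$ and $\zeta=0$ on $[\alpha,\beta]$. For $x>\beta$, concavity gives
\[
|\zeta(x)|\le\bigl(a'(\beta)+b'(\beta)\bigr)(x-\beta),\qquad e^*(x)\ge\bigl(b'(\alpha)-a'(\beta)\bigr)(x-\beta).
\]
Here $b'(\alpha)>a'(\beta)$, since the convex function $\ell^*-a$ is negative at $\alpha$ and zero at $\beta$. So $|\zeta|\le C_1e^*$ on $X$ for some constant $C_1$. Consequently,
\begin{equation}\label{e:gain}
\iint_{x>y}PQ(\Delta_y-\Delta_x)\le\iint_{x>y}m_xm_y\bigl(|\zeta_x|+|\zeta_y|\bigr)\le C_1\eps\int e^*\,dG .
\end{equation}

\emph{Step 2: as $\eps\to0$, $G([\alpha,\beta])\to1$ uniformly over equilibria.} Take equilibria $(R_n,H_n)$, with aggregates $G_n$ and lines $\ell_n$, such that $\eps_n\to0$. By Lemma~\ref{l:K}, each $R_n$ is supported in $K$ and the slopes are bounded. By \eqref{e:foc}, $\ell_n(c_0)=V(R_n\mid G_n)\in[b(c_0),a(c_0)]$. Along a subsequence, $\ell_n\to\ell$ and $R_n\to R\in\Lo$ weakly. Then also $G_n\to R$ weakly.

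Passing to the limit in \eqref{e:upper} at continuity points of $R$, and using right-continuity, gives $F_R\le\ell$. Moreover,
\[
V(L\mid L)=\int b\,dL+\tfrac12\iint\Delta(\max\{x,y\})\,dL(x)\,dL(y)
\]
is weakly continuous on lotteries supported in $K$, and $|V(R_n\mid G_n)-V(R_n\mid R_n)|\le\eps_n\overline A$. Hence $V(R\mid R)=\ell(c_0)$. So $R$ is a pure equilibrium, and $R=G^*$. The claim follows because $G^*$ is atomless.

\emph{Step 3: $\int e^*\,dG\le2\Gamma$ for small $\eps$.} We have $\int e^*\,dG=V(G^*\mid G^*)-V(G\mid G^*)$. Optimality of $R$ gives $\Gamma\ge V(G^*\mid G)-V(G\mid G)$. With $\nu=G-G^*$, it follows that
\[
\int e^*\,dG-\Gamma\le\iint\Delta(x)\sigma(x,y)\,d\nu(x)\,d\nu(y).
\]
Split $\Delta=\widetilde\Delta+\zeta$. As $\nu$ has total mass zero, the first part equals
\[
\tfrac12\iint\widetilde\Delta(\max\{x,y\})\,d\nu(x)\,d\nu(y)=-\tfrac12\int\nu\bigl((0,t]\bigr)^2\,d\widetilde\Delta(t)\le0 .
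\]
In the second part only $x\notin[\alpha,\beta]$ matter. For these, $|\int\sigma(x,y)\,d\nu(y)|\le1-G([\alpha,\beta])$. So the second part is at most $C_1\bigl(1-G([\alpha,\beta])\bigr)\int e^*\,dG$. Step 2 now gives the claim.

Since $\Gamma\ge2G(K^c)$, combining \eqref{e:key}, \eqref{e:gain} and Step 3 yields
\[
\eps(\Pi-\Pi')\ge\bigl(1-\eta\overline A/2-2C_1\eps\bigr)\Gamma\ge0
\]
for all small $\eps$, uniformly over equilibria.

\medskip\noindent\textbf{Necessity and the barrier.} Suppose $\Delta$ is not nondecreasing on $[\alpha,\beta]$. In the notation of the proof of Lemma~\ref{l:star}, choose $0<u_1<u_2<1$ with
\[
2k:=\Delta(q_\alpha(u_1))-\Delta(q_\alpha(u_2))>0 .
\]
Fix $0<u_0<\min\{u_1,1-u_2\}$. Let $\underline\Delta$ and $\overline\Delta$ be the minimum and maximum of $\Delta$ on $[\alpha/2,2\beta]$, and fix an integer $n>4\overline\Delta/k$.

For small $\delta>0$, mark $n$ consecutive cells of length $\delta$ in $[0,1]$ starting at $u_1$, and another $n$ starting at $u_2$. On each cell $[u',u'+\delta]$, replace the quantile $q_t(u)$ by $q_t\bigl((u+u'+\delta)/2\bigr)$. The resulting distribution $G$ is atomless. Its mean is continuous in $t$ and tends to the mean of $G_t$ as $\delta\to0$. So we can choose $t=t(\delta)\to\alpha$ such that $G\in\Lo$.

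Take $\ell=\ell_t$. Since $G(x)\le G_t(x)$, we have $e\ge0$ on $X$. At quantiles outside the cells, $e=0$. At the quantile $u$ of a cell, $e=\Delta\cdot(u'+\delta-u)/2$. Suppose now that $\delta\ge8\chi/\underline\Delta$. Then $e\ge2\chi$ on the lower half of each cell.

Let $\omega^\circ=\min\{1,e/(2\chi)\}$, or $\omega^\circ=\one\{e>0\}$ if $\chi=0$. The measure $\omega^\circ G$ has mass at most $2n\delta$ and lies between the lowest and the highest $u_0$-fractions of $G$. Some nonnegative combination $N$ of the restrictions of $G$ to these two fractions has the same mass and first moment. It satisfies $N\le\eps G$, where $\eps:=2n\delta/u_0<1$. Put
\[
\omega=\omega^\circ-\frac{dN}{dG},\qquad R=(1-\omega)G,\qquad H=\frac{\eps+(1-\eps)\omega}{\eps}\,G .
\]
Both $R$ and $H$ are lotteries, and $G=(1-\eps)R+\eps H$. By Lemma~\ref{l:opt}, this is an equilibrium for any $\psi$.

Let $S_i$ be the set of consumption levels belonging to the lower halves of the cells that start from $u_i$. Then $G(S_i)=n\delta/2$ and $m=\omega=1$ on $S_i$. Let the mutants follow $\phi^*$, except that they swap roles when one player is in $S_1$ and the other in $S_2$. For small $\delta$, we have $D=\Delta_y-\Delta_x\ge k$ on $S_2\times S_1$, and $D=0$ elsewhere. Also $\Gamma\le2n\delta\cdot\overline\Delta\delta/2$. Lemma~\ref{l:stage} holds with equality, so
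\[
\eps(\Pi'-\Pi)\ge\frac{kn^2\delta^2}{4}-n\overline\Delta\delta^2>0 .
\]
If $\chi=0$, then $\delta$ and $\eps$ can be arbitrarily small, so $\tau_0$ is not neutrally stable. For small $\chi>0$, the choice $\delta=8\chi/\underline\Delta$ bounds the barrier by $16n\chi/(u_0\underline\Delta)$. The remaining values of $\chi$ are covered by enlarging $C$, as the barrier is at most $1$. The lower bound is Proposition~\ref{p:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:eu}}]
Utility is linear in the own lottery. So whenever $G=(1-\eps)R+\eps H$ with $R,H\in\Lo$, both $R$ and $H$ are optimal against $G$, and we have an equilibrium. Put $r(x)=\int\phi(x,y)\,dG(y)$ and $\Phi(x)=v(x,r(x))$.

\textbf{Part (i).} Take a function $k$, not almost everywhere zero, with $|k|\le1$ and $\int k\,dG=\int xk\,dG=0$. For $\eps\le1/2$, let $H=(1+k)G$, $R=(1-\eta k)G$ and $\psi=\phi$. Then $H\ne R$ and
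\[
\Pi'-\Pi=(1+\eta)\int k\,\Phi\,dG .
\]
This is nonnegative for $k$ or for $-k$, which proves (i). If $\tau$ is neutrally stable, the integral vanishes for all such $k$. In that case $\Phi$ agrees $G$-almost everywhere with an affine function $\ell$.

\textbf{Part (ii).} Suppose $\tau$ is neutrally stable, but
\[
E=\{(x,y):\phi(x,y)=1,\ \Delta(x)<\Delta(y)\}
\]
has positive measure. Call a set $S$ \emph{balanced} if $\int_S(x-c_0)\,dG=0$. By Lyapunov's theorem, an atomless finite-dimensional vector measure has convex range. Hence every balanced set splits into any number $n$ of balanced sets of equal mass.

Let $Y$ be balanced, with $E\cap Y^2$ of positive measure, and split it in this way. For some union $S$ of two pieces, $E\cap S^2$ has positive measure. Since $G(S)\le2/n$, the same is true of $E\cap(Y\setminus S)^2$ if $n$ is large. Starting from $Y=X$ and repeating, we obtain disjoint balanced sets $S_1,S_2,\dots$ such that each $E\cap S_i^2$ has positive measure. Necessarily $G(S_i)\to0$.

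Let $\psi$ be the norm obtained from $\phi$ by swapping roles on all the sets $E\cap S_i^2$. For $\eps=G(S_i)$, take $H=G(\cdot\mid S_i)$ and $R=G(\cdot\mid S_i^c)$. This is an equilibrium, and both lotteries would earn $\ell(c_0)$ under $\phi$. Swaps occur only when two mutants meet. Therefore
\[
\Pi'-\Pi=\frac1\eps\iint_{E\cap S_i^2}\bigl(\Delta(y)-\Delta(x)\bigr)\,dG(x)\,dG(y)>0,
\]
which contradicts neutral stability.

\textbf{Part (iii).} The first claim follows from (ii), and it gives $r(x)=G(x)$ almost everywhere. If $u_G=\Phi$, the Lagrangian argument of Lemma~\ref{l:opt} with $\chi=0$ applies to $\Phi$, since $b\le\Phi\le a$. It gives an affine function that is at least $\Phi\ge b$ everywhere and equals $\Phi$ almost everywhere. Lemma~\ref{l:star} then gives $G=G^*$.

\textbf{Part (iv).} Suppose $\tau$ is neutrally stable. The level sets of $\Delta$ are $G$-null. By (ii) and the proof of (i), almost every $x$ satisfies
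\[
r(x)=G(\{y:\Delta(y)<\Delta(x)\})\qquad\text{and}\qquad v(x,r(x))=\ell(x).
\]
Since $G$ is atomless and has mass on both sides of $c_0$, we can choose such points $x_1<x_2<c_0<x_3<x_4$ with $r(x_1)<r(x_2)$ and $r(x_4)<r(x_3)$. Let $u=\max\{r(x_1),r(x_4)\}$. The concave function $v(\cdot,u)-\ell$ is nonnegative at $x_1$ and $x_4$, and hence at $x_2$ and $x_3$. This gives $r(x_2)\le u$ and $r(x_3)\le u$, a contradiction.
\end{proof}

\section{Additional Results}\label{a:add}

In the formal set-up of \citet{staab}, a type is a utility $u(\hat\theta,\theta')$ over pairs of strategies. A resident chooses $\hat\theta$ to maximise $(1-\eps)u(\hat\theta,\theta)+\eps u(\hat\theta,\theta')$. For $\tau_0$ this agrees with our formulation, because $V$ is linear in $G$. Although $W_\chi$ is not linear in $G$ for $\chi>0$, it can be represented in the same way.

\begin{result}
For each $\chi\in[0,1]$, there is a utility over pairs of strategies whose best replies are those of $\tau_\chi$, up to behaviour that is never reached.
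\end{result}

\begin{proof}
Staab's strategies also specify play at own consumption $0$, which no lottery in $\Lo$ reaches. Call $\hat\theta=(L,\phi)$ \emph{regular} if $\phi=\phi^*$ on $X^2$ and $y\mapsto\phi(0,y)$ is the distribution function of some $J\in\Lo$. For a regular $\hat\theta$, and an opponent $\theta'$ with lottery $L'$, set
\[
u(\hat\theta,\theta')=-\int_0^\infty\bigl(J(y)-L'(y)\bigr)^2dy-\Bigl[\sup_{\Lo}W_\chi(\cdot\mid J)-W_\chi(L\mid J)\Bigr].
\]
For any other $\hat\theta$, use the same formula with $J=G^*$ and with the bracket replaced by $1$.

Averaging over opponents turns the first term into $-\int(J-G)^2dy$ plus a constant. Both this integral and the bracket are nonnegative, and they can be made arbitrarily small together. So $\hat\theta$ is a best reply exactly when it is regular, $J=G$, and $L$ maximises $W_\chi(\cdot\mid G)$.
\end{proof}

\end{document}
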